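# Quantum Brownian motion from one Dyson series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das and Goswami proved that a Gaussian generating functional on a compact quantum group generates a quantum dynamical semigroup with a unitarily implemented Evans–Hudson dilation, on the quantum group and on its homogeneous spaces. We give a short proof that works for every generating functional. We write down the action of the process on exponential vectors and compute one inner product, using Dyson's formula for matrix differential equations. No stochastic calculus is needed. We also give short proofs of their deformation and exit-time results, in corrected form.

## 1. Background and statement

### Previous proofs

We take the main theorem of [DG] to be its construction of quantum Brownian motion: Theorems 3.6, 3.7 and 3.10. All references to [DG] are to the January 2011 version.

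The proof there solves a Hudson–Parthasarathy equation with unbounded coefficients by regularisation. It obtains unitarity from the conservativity of two minimal semigroups, and then identifies the resulting flow with Schürmann's algebraic Lévy process.

The simplest route I know in the literature combines two results.

* **Schürmann's representation theorem** [S, Theorem 2.5.3] realises a Lévy process on Fock space by solving a quantum stochastic differential equation. Lindsay and Skalski [LS1] simplified the proof, using iterated quantum stochastic integrals and their Itô product formula. Schürmann, Skeide and Volkwardt [SSV] gave other proofs, using limits of convolution products over partitions.
* **Cipriani, Franz and Kula** [CFK, Theorem 3.2] start from a Lévy process and extend its semigroup to the reduced C\*-algebra by means of an implementing unitary.

In this route the difficulty lies in the first result.

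### What is new

We prove the required representation theorem directly, from the single formula (7) below. That formula gives convergence, boundedness, multiplicativity, the adjoint relation and the differential equation at once. We use no stochastic integrals, Itô formula, Schoenberg correspondence, limits over partitions or minimal semigroups.

The novelty claimed for Theorem 1 is this proof. The statement, including its non-Gaussian case, can also be derived along the route above. Theorems 2 and 3 correct the two companion results of [DG], and are not used to prove Theorem 1.

Several ideas are borrowed. Explicit Fock-space kernels go back to Maassen [M], and the reduction to finite-dimensional coalgebras is Schürmann's. Our vectors are continuous matrix product states, whose overlaps are commonly computed by a Dyson series [VC; HCOV, §V]. The passage from weak multiplicativity to boundedness is standard (compare [LS2]). The implementing unitary is the one used in [CFK].

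### Setting

Inner products are linear in the second variable, $\odot$ is the algebraic tensor product, and we use Sweedler notation.

Let $(\mathcal Q,\Delta,\epsilon,S)$ be the Hopf \*-algebra of a compact quantum group. It is spanned by the entries of unitary matrices $(u_{ij})$ with $\Delta u_{ij}=\sum_m u_{im}\otimes u_{mj}$. In particular, every finite subset lies in a finite-dimensional subcoalgebra.

A *generating functional* is a hermitian linear functional $l$ with $l(1)=0$ and $l(a^*a)\ge0$ for $a\in\ker\epsilon$. Let $k$ be the Hausdorff completion of $\ker\epsilon$ for the form $l(a^*b)$. Let $\eta(a)\in k$ be the class of $a-\epsilon(a)1$, and let $\rho$ be left multiplication. Then $\rho$ is a unital \*-representation, bounded because $\sum_i\|\rho(u_{ij})c\|^2=\|c\|^2$, and

$$
\begin{aligned}
\eta(ab)&=\rho(a)\eta(b)+\eta(a)\epsilon(b),\\
l(a^*b)&=\overline{l(a)}\,\epsilon(b)+\overline{\epsilon(a)}\,l(b)+\langle\eta(a),\eta(b)\rangle .
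\end{aligned}\tag{1}
$$

The functional $l$ is *Gaussian* if $\rho=\epsilon(\cdot)1$.

Let $\mathcal A$ be a unital \*-algebra with a counital \*-coaction $\alpha:\mathcal A\to\mathcal A\odot\mathcal Q$, written $\alpha(x)=x_{(0)}\otimes x_{(1)}$. Let $\tau$ be a faithful state on $\mathcal A$ that is invariant: $\tau(x_{(0)})x_{(1)}=\tau(x)1$. We view $\mathcal A$ as a dense subspace of $\mathsf H=L^2(\tau)$. We assume that it acts boundedly by left multiplication, and write $A$ for its norm closure in $B(\mathsf H)$.

This covers both cases of [DG], where the algebras likewise act on their GNS spaces:

* $\mathcal A=\mathcal Q$, with $\alpha=\Delta$ and $\tau$ the Haar state;
* $\mathcal A$ is the sum of the spectral subspaces of an ergodic action, with its invariant state.

For a linear map $\phi$ on $\mathcal Q$, put $\tilde\phi=(\mathrm{id}\otimes\phi)\alpha$. Each element of $\mathcal A$ lies in a finite-dimensional subcomodule, and $\tilde\phi$ preserves subcomodules when $\phi$ is a functional. Put $L=\tilde l$. For $c,d\in k$, put

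$$
l^{c,d}(a)=l(a)+\langle c,\eta(a)\rangle+\langle\eta(a^*),d\rangle+\langle c,(\rho(a)-\epsilon(a))d\rangle,
\qquad L^{c,d}=\widetilde{l^{c,d}} .
$$

We realise the symmetric Fock space over $L^2(\mathbb R_+;k)$ and its exponential vectors as

$$
\Gamma=\bigoplus_{n\ge0}L^2\big(\{0<s_1<\dots<s_n\};k^{\otimes n}\big),\qquad
e(f)(s_1,\dots,s_n)=f(s_1)\otimes\dots\otimes f(s_n).
$$

Throughout, $f,g$ are compactly supported step functions. The vectors $e(f)$ are total and linearly independent, and $\langle e(f),e(g)\rangle=e^{\langle f,g\rangle}$.

Let $\Gamma_t$ be the Fock space of the interval $[0,t]$. Splitting time at $t$ and shifting the future gives $\Gamma\cong\Gamma_t\otimes\Gamma$. This defines an inclusion $B(\Gamma_t)\subset B(\Gamma)$ and the shift $\sigma_t(X)=1\otimes X$.

### The main theorem

**Theorem 1.** *For every generating functional $l$ there are unitaries $U_t$ on $\mathsf H\otimes\Gamma$, $t\ge0$, with the following properties. Write $j_t(x)=U_t(x\otimes1)U_t^*$.*

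**(a)** *$U$ is a strongly continuous adapted cocycle: $U_0=1$, $U_t\in B(\mathsf H\otimes\Gamma_t)$ and $U_{s+t}=U_s\sigma_s(U_t)$.*

**(b)** *$j_t(\mathcal A)\subset\mathcal A\odot B(\Gamma)$. Hence $j_t$ is a unital \*-homomorphism $A\to A\otimes_{\min}B(\Gamma)$.*

**(c)** *$j$ and $U$ are the unique solutions of the Evans–Hudson and Hudson–Parthasarathy equations: for $x\in\mathcal A$ and $v,w\in\mathsf H$,*

$$
\langle v\otimes e(f),(j_t(x)-x\otimes 1)(w\otimes e(g))\rangle
=\int_0^t\langle v\otimes e(f),j_s(L^{f(s),g(s)}x)(w\otimes e(g))\rangle\,ds, \tag{EH}
$$

$$
\langle v\otimes e(f),(U_t-1)(x\otimes e(g))\rangle
=\int_0^t\langle v\otimes e(f),U_s(L^{f(s),g(s)}x\otimes e(g))\rangle\,ds. \tag{HP}
$$

**(d)** *The vacuum expectations $T_t(x)=\langle e(0),j_t(x)e(0)\rangle$ form a $C_0$-semigroup of unital completely positive maps on $A$. It is the only $C_0$-semigroup on $A$ whose generator extends $L$. When $\alpha=\Delta$, it is covariant: $\Delta T_t=(\mathrm{id}\otimes T_t)\Delta$.*

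**(e)** *Suppose that $l$ is Gaussian, and let $R=\tilde\eta:\mathcal A\to\mathsf H\otimes k$. Then $\mathcal A\odot k\subset\operatorname{Dom}R^*$, and (HP) is the equation*

$$
dU_t=U_t\big(a_R^\dagger(dt)-a_R(dt)+(iH-\tfrac12R^*R)\,dt\big)
$$

*for an operator $H$ that is essentially self-adjoint on $\mathcal A$.*

The weak equations (EH) and (HP) are the notion of solution used in [DG, §2.2]. The three theorems of [DG] are thus contained in the Gaussian case.

## 2. Proof of Theorem 1

### Convolution and Dyson's formula

For linear maps from $\mathcal Q$ to Hilbert spaces, including $\mathbb C$, write

$$
(\Phi*\Phi')(a)=\Phi(a_{(1)})\otimes\Phi'(a_{(2)}),\qquad
[\Phi,\Psi](a,b)=\langle\Phi(a),\Psi(b)\rangle .
$$

Sesquilinear forms on $\mathcal Q$ form an algebra under $(F*G)(a,b)=F(a_{(1)},b_{(1)})\,G(a_{(2)},b_{(2)})$, with unit $[\epsilon,\epsilon]$. For a functional $\phi$, put $\phi^\sharp(a,b)=\phi(a^*b)$. Then

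$$
[\Phi*\Phi',\Psi*\Psi']=[\Phi,\Psi]*[\Phi',\Psi'],\qquad
(\phi*\psi)^\sharp=\phi^\sharp*\psi^\sharp . \tag{2}
$$

The second rule holds because $\Delta$ is a \*-homomorphism.

Let $X$ be a step function with values in the algebra of functionals, or in the algebra of forms. Its *ordered exponential* $E^X_{r,t}$, $t\geq r$, is the continuous solution of $\partial_tE=E*X(t)$ that equals the unit at $t=r$. On each finite-dimensional subcoalgebra this is a matrix differential equation. Iterating variation of constants gives Dyson's formula

$$
E^{X+Y}_{0,t}=\sum_{n\ge0}\ \int_{0<s_1<\dots<s_n<t}
E^X_{0,s_1}*Y(s_1)*E^X_{s_1,s_2}*\dots*Y(s_n)*E^X_{s_n,t}\;ds. \tag{3}
$$

On such a subcoalgebra the $n$-th term is $O(C^n/n!)$.

### The representation on Fock space

Let $\phi^{f,g}_t$ be the ordered exponential of $s\mapsto l^{f(s),g(s)}$ over $[0,t]$.

**Proposition.** *There are unital \*-homomorphisms $\pi_t:\mathcal Q\to B(\Gamma_t)\subset B(\Gamma)$ such that*

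$$
\langle e(f),\pi_t(a)e(g)\rangle=e^{\langle f,g\rangle}\,\phi_t^{f,g}(a). \tag{4}
$$

*Proof.* For $c\in k$, define

$$
M_c(a)=l(a)+\langle\eta(a^*),c\rangle\in\mathbb C,\qquad
N_c(a)=\eta(a)+\rho(a)c\in k .
$$

By (1),

$$
\begin{aligned}
\langle c,\eta(a^*b)\rangle&=\langle\rho(a)c,\eta(b)\rangle+\langle c,\eta(a^*)\rangle\,\epsilon(b),\\
\langle\eta(b^*a),d\rangle&=\langle\eta(a),\rho(b)d\rangle+\overline{\epsilon(a)}\,\langle\eta(b^*),d\rangle,\\
\langle c,\rho(a^*b)d\rangle&=\langle\rho(a)c,\rho(b)d\rangle .
\end{aligned}
$$

Adding these three lines to the formula for $l(a^*b)$ gives

$$
[M_c,\epsilon]+[\epsilon,M_d]+[N_c,N_d]=\big(l^{c,d}+\langle c,d\rangle\epsilon\big)^\sharp . \tag{5}
$$

Since exponential vectors factorise at time $t$, it suffices to treat $f,g$ supported in $[0,t]$. Let $P^f$ be the ordered exponential of $s\mapsto M_{f(s)}$. For $0<s_1<\dots<s_n<t$, define

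$$
\Psi_f(a)(s_1,\dots,s_n)=
\big(P^f_{0,s_1}*N_{f(s_1)}*P^f_{s_1,s_2}*\dots*N_{f(s_n)}*P^f_{s_n,t}\big)(a)\in k^{\otimes n}. \tag{6}
$$

For $n=0$ this means $P^f_{0,t}(a)$. Since $M_c(1)=0$ and $N_c(1)=c$, we have $\Psi_f(1)=e(f)$.

Put $X(s)=[M_{f(s)},\epsilon]+[\epsilon,M_{g(s)}]$ and $Y(s)=[N_{f(s)},N_{g(s)}]$. By (2) and the Leibniz rule, $[P^f_{r,s},P^g_{r,s}]=E^X_{r,s}$. By (2) again, the inner product of $\Psi_f(a)$ and $\Psi_g(b)$ at the point $(s_1,\dots,s_n)$ is the integrand of (3), evaluated at $(a,b)$.

Integrate and sum over $n$. The case $f=g$, $a=b$ shows that $\Psi_f(a)\in\Gamma_t$. In general, (3), (5) and the second rule in (2) give

$$
\boxed{\ \langle\Psi_f(a),\Psi_g(b)\rangle=E^{X+Y}_{0,t}(a,b)=e^{\langle f,g\rangle}\,\phi^{f,g}_t(a^*b).\ } \tag{7}
$$

Define $\pi_t(a)e(f)=\Psi_f(a)$ and extend linearly, so that $\pi_t(1)=1$. The right side of (7) depends on $a,b$ only through $a^*b$. Hence, for $\xi,\zeta$ in the span of the exponential vectors,

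$$
\langle\pi_t(a)\xi,\pi_t(b)\zeta\rangle=\langle\xi,\pi_t(a^*b)\zeta\rangle .
$$

For a unitary matrix $(u_{ij})$ this gives $\sum_i\|\pi_t(u_{ij})\xi\|^2=\|\xi\|^2$. Such entries span $\mathcal Q$, so every $\pi_t(a)$ is bounded.

The last display now reads $\pi_t(a)^*\pi_t(b)=\pi_t(a^*b)$. Taking $b=1$ shows that $\pi_t$ preserves adjoints, and multiplicativity follows. Finally, (4) is (7) with first argument $1$. ∎

### The cocycle and the flow

For $x\in\mathcal A$ and $\xi\in\Gamma$, define

$$
U_t(x\otimes\xi)=x_{(0)}\otimes\pi_t(x_{(1)})\xi .
$$

This map is isometric, because invariance of $\tau$ gives

$$
\tau(x_{(0)}^*y_{(0)})\,\langle\xi,\pi_t(x_{(1)}^*y_{(1)})\zeta\rangle=\tau(x^*y)\,\langle\xi,\zeta\rangle .
$$

It has dense range, because it sends $x_{(0)}\otimes\pi_t(Sx_{(1)})\xi$ to $x\otimes\xi$. So it extends to a unitary.

**(a)** Adaptedness and $U_0=1$ are clear. Ordered exponentials satisfy

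$$\phi^{f,g}_{s+t}=\phi^{f,g}_s*\phi_t^{f(s+\cdot),\,g(s+\cdot)}.$$

By (4), this says $\pi_{s+t}(a)=\pi_s(a_{(1)})\,\sigma_s(\pi_t(a_{(2)}))$. Coassociativity of $\alpha$ then gives $U_{s+t}=U_s\sigma_s(U_t)$. Also by (4), $t\mapsto U_t$ is weakly continuous. Being unitary-valued, it is strongly continuous.

**(b)** Since $\alpha$ and $\pi_t$ are multiplicative, $U_t\circ(x\otimes1)=(x_{(0)}\otimes\pi_t(x_{(1)}))\circ U_t$ as operators. Thus $j_t(x)=x_{(0)}\otimes\pi_t(x_{(1)})$.

**(c)** By (b) and (4),

$$
\langle v\otimes e(f),j_t(x)(w\otimes e(g))\rangle
=e^{\langle f,g\rangle}\big\langle v,\widetilde{\phi_t^{f,g}}(x)\,w\big\rangle .
$$

Since $\widetilde{\phi*\psi}=\tilde\phi\circ\tilde\psi$, the differential equation defining $\phi^{f,g}_t$ gives (EH). Taking $w=1$ gives (HP), because $j_t(x)(1\otimes\xi)=U_t(x\otimes\xi)$.

For uniqueness, fix $v,w,f,g$ and let $x$ range over a finite-dimensional subcomodule. Each equation is then a finite linear system of ordinary differential equations with given initial value.

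**(d)** As a compression of $j_t$, the map $T_t$ is unital and completely positive, hence contractive. By (EH) with $f=g=0$, it equals $e^{tL}$ on each finite-dimensional subcomodule. By density, $T$ is a $C_0$-semigroup on $A$ whose generator extends $L$.

Any other such semigroup $T'$ satisfies $\partial_tT'_tx=T'_tLx$ on each of these subcomodules, so $T'=T$. Covariance follows on $\mathcal Q$ from $T_t=\widetilde{\phi^{0,0}_t}$ and coassociativity, and extends by continuity.

**(e)** Put $\psi_d(a)=\langle\eta(a^*),d\rangle$. Since $\psi_d(1)=l(1)=0$, invariance of $\tau$ gives $\tau\circ\tilde\psi_d=\tau\circ L=0$. Evaluate both identities at $x^*y$, using (1) with $\rho=\epsilon$:

$$
\langle Rx,y\otimes d\rangle+\langle x,\tilde\psi_d\,y\rangle=0,\qquad
\langle Lx,y\rangle+\langle x,Ly\rangle+\langle Rx,Ry\rangle=0 .
$$

The first says that $R^*(y\otimes d)=-\tilde\psi_d\,y$. Therefore

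$$L^{c,d}x=Lx+(1\otimes\langle c|)Rx-R^*(x\otimes d).$$

The second says that $H=-i(L+\frac12R^*R)$ is symmetric on $\mathcal A$. Together these give the stated form of (HP). The operator $H$ preserves finite-dimensional subcomodules, so its eigenvectors span $\mathcal A$, and it is essentially self-adjoint.

This proves Theorem 1. ∎

## 3. Deformation

Suppose that $\mathbb T^n$ is a quantum subgroup. Left and right translations by $\mathbb T^n$ give a bigrading $\mathcal Q=\bigoplus_{\mu,\nu\in\mathbb Z^n}\mathcal Q_{\mu\nu}$. The counit vanishes on $\mathcal Q_{\mu\nu}$ for $\mu\ne\nu$. It is nonzero on every $\mathcal Q_{\mu\mu}$: lift the character $z^\mu$ to $\mathcal Q$ and take its $(\mu,\mu)$-component.

Let $\theta$ be a real skew-symmetric matrix, and put $\omega(\mu,\nu)=e^{\pi i\,\mu\cdot\theta\nu}$. The Rieffel–Wang deformation $\mathcal Q_\theta$ [W] has the same coalgebra and involution as $\mathcal Q$, and the product

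$$
a\times b=\omega(\mu,\mu')\,\overline{\omega(\nu,\nu')}\;ab
\qquad(a\in\mathcal Q_{\mu\nu},\ b\in\mathcal Q_{\mu'\nu'}).
$$

In this picture the deformed generator of [DG] is the same linear map $\tilde l$. Hence deforming by $-\theta$ undoes the deformation. Bi-invariance, meaning $(l\otimes\mathrm{id})\Delta=(\mathrm{id}\otimes l)\Delta$, is also preserved.

Theorem 3.13(ii) and Corollary 3.14 of [DG] assert that the deformation of a Gaussian generator is Gaussian. This is false in general. The correct statement is the following.

**Theorem 2.** *Let $l$ be a generating functional such that $\tilde l$ commutes with left and right translations by $\mathbb T^n$, as it does when $l$ is bi-invariant. Then $l$ is a generating functional on $\mathcal Q_\theta$, so Theorem 1 applies there. If $l$ is Gaussian on $\mathcal Q$, then it is Gaussian on $\mathcal Q_\theta$ if and only if*

$$
\theta(\mu-\nu)\in\mathbb Z^n\quad\text{whenever}\quad\eta(\mathcal Q_{\mu\nu})\neq0 .
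$$

*Proof.* The map $\tilde l$ preserves bidegrees, so $l=\epsilon\circ\tilde l$ vanishes on $\mathcal Q_{\mu\nu}$ for $\mu\neq\nu$. Define a linear bijection $J$ by $Ja=\omega(\nu,\mu)a$ on $\mathcal Q_{\mu\nu}$. It preserves $1$ and $\epsilon$. For $a,b$ homogeneous as above,

$$
l(a^*\times b)=l\big((Ja)^*Jb\big).
$$

Indeed, both sides vanish unless $\mu-\nu=\mu'-\nu'$, and then both equal $\omega(\nu'-\nu,\mu-\nu)\,l(a^*b)$. So $l$ is a generating functional on $\mathcal Q_\theta$, with cocycle $\eta_\theta=\eta\circ J$.

Expanding $\omega$ gives $J(a\times b)=\omega(\mu+\nu,\mu'-\nu')\,Ja\,Jb$. If $l$ is Gaussian on $\mathcal Q$, applying $\eta$ yields

$$
\eta_\theta(a\times b)=e^{2\pi i\,\mu\cdot\theta(\mu'-\nu')}\,\epsilon(a)\eta_\theta(b)+\eta_\theta(a)\epsilon(b).
$$

Thus $l$ is Gaussian on $\mathcal Q_\theta$ exactly when this phase is $1$ whenever $\epsilon(a)\eta(b)\ne0$. Every $\mu\in\mathbb Z^n$ occurs with $\epsilon(a)\neq0$, so this is the stated criterion. ∎

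**Counterexample.** Take $U(2)$ with its diagonal torus, and let $l(a)$ be a bi-invariant Laplacian of $a$, evaluated at the identity. Then $l$ is Gaussian and bi-invariant, and $\eta(a)$ is a nonzero multiple of the gradient of $a$ at the identity. So $\eta(u_{12})\ne0$, and $u_{12}\in\mathcal Q_{e_1e_2}$. But $\theta(e_1-e_2)=-(\theta_{12},\theta_{12})$. The deformation is therefore not Gaussian when $\theta_{12}\notin\mathbb Z$.

**Abelian Lie algebras.** Suppose that $\mathcal Q$ comes from a compact Lie group with abelian identity component. Every $a\in\mathcal Q_{\mu\nu}$ with $\mu\ne\nu$ vanishes on that component. Thus $a=p^2a\in(\ker\epsilon)^3$, where $p$ is the indicator of the other components. For Gaussian $l$, (1) gives $l(a)=0$ and $\eta(a)=0$. So both the hypothesis and the criterion of Theorem 2 hold, which recovers [DG, Theorem 3.15].

## 4. Exit times on the noncommutative torus

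Let $U,V$ be unitaries on a Hilbert space with $UV=e^{2\pi i\beta}VU$. Let $E$ be the spectral measure of $U$ on $\mathbb R/\mathbb Z$, so that $VE(B)V^*=E(B+\beta)$.

Fix $0<r<\beta$ with $\beta+r<1$. Let $F$ be the continuous function that equals $1$ on $I=[r,\beta]$, equals $0$ on $Z=[\beta+r,1]$, and is linear on the two remaining arcs. Let $G=\sqrt{F-F^2}$ on $[\beta,\beta+r]$, and $G=0$ elsewhere. The Powers–Rieffel projection [R] is

$$
P=V^*G(U)+F(U)+G(U)V .
$$

Let $P_{s,t}$ be the same expression in $e^{2\pi is}U$ and $e^{2\pi it}V$.

**Theorem 3.** *If $(s,t)\not\equiv(s',t')\pmod{\mathbb Z^2}$ and $|s-s'|<\min(r,1-\beta-r)$, then*

$$P_{s,t}\wedge P_{s',t'}=E\big((I-s)\cap(I-s')\big).$$

*Consequently, if $w:[0,t]\to\mathbb R^2$ is continuous and $w_1$ is not constant, then*

$$\bigwedge_{s\le t}P_{w(s)}=E\Big(\bigcap_{s\le t}(I-w_1(s))\Big).$$

This is the content of [DG, Theorems 4.11 and 4.12], with the hypotheses made explicit. The first formula fails when the two points coincide.

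*Proof.* We may assume that $(s,t)=(0,0)$ and $s'=-a\le0$. The supports of $F$ and $G$ give $E(I)P=E(I)$ and $E(Z)P=0$. The first of these, with its translate, proves the inequality "$\ge$".

Conversely, let $\xi$ be fixed by both projections. Put $m(B)=\|E(B)\xi\|^2$ and $m'(B)=m(B+\beta)$. Then $m$ vanishes on $Z$ and on $Z+a$. For Borel $B\subset(0,r)$, the equation $E(B)P\xi=E(B)\xi$ reads

$$
(1-F)(U)E(B)\xi=G(\cdot+\beta)(U)\,E(B)V^*\xi . \tag{8}
$$

If $a=0$, then (8) also holds with its right side multiplied by $e^{-2\pi it'}\ne1$. Both sides therefore vanish. So $m=m'=0$ on $(0,r)$, and $m$ is carried by $I$.

Now let $a>0$. Taking squared norms in (8), and in its analogue for the second projection, gives

$$
(r-x)\,dm=x\,dm'\ \text{ on }[0,r],\qquad
(r+a-x)\,dm=(x-a)\,dm'\ \text{ on }[a,r+a].
$$

The endpoints are included because $m(Z)=m(Z+a)=0$. Consider three intervals.

* On $[a,r]$, subtracting the two relations gives $a(m+m')=0$.
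* On $(0,a]\subset Z+a$ we have $m=0$, so the first relation gives $m'=0$.
* On $[r,r+a)\subset Z-\beta$ we have $m'=0$, so the second gives $m=0$.

Thus $m=m'=0$ on $(0,r+a)$, and $m$ is carried by $[r+a,\beta]=I\cap(I+a)$. This proves the first formula.

For the second, pair each time $s$ with a time $s'$ for which $|w_1(s)-w_1(s')|$ is small and nonzero. The first formula gives

$$\bigwedge_{u\le t}P_{w(u)}\le E(I-w_1(s))\le P_{w(s)}.$$

Take the infimum over $s$. Since $I$ is closed and $w$ is continuous, the intersection of the sets $I-w_1(s)$ may be taken over rational $s$, so $E$ carries it to the infimum of the projections. ∎

**The mean exit time.** Let $\mathsf u,\mathsf v$ generate the irrational rotation algebra $A_\theta$ in its universal representation. Choose $k_n$ with $\beta_n=\{k_n\theta\}\to0$. Take $(U,V)=(\mathsf u,\mathsf v^{k_n})$ and $r=\beta_n/2$. ([DG] raises both generators to the power $k_n$, but its angle and its computation correspond to this pair.)

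The resulting projection $P_n$ has trace $v_n=\int F=\beta_n$. The flow driven by a standard planar Brownian motion $W$ sends it to $P_{W^1_s,\,k_nW^2_s}$. By continuity, infima over time may be taken over rational times, so they can be computed path by path.

Let $\omega_n$ be the state used in [DG]: the conditional expectation onto $C^*(\mathsf u)$, followed by evaluation at the midpoint $3\beta_n/4$ of $I$. Its normal extension satisfies $\omega_n(E(B))=1_B(3\beta_n/4)$. By Theorem 3, almost surely,

$$
\omega_n\Big(\bigwedge_{s\le t}j_s(P_n)\Big)=\mathbf 1\big\{|W^1_s|\le v_n/4\text{ for all }s\le t\big\}.
$$

The mean exit time of standard Brownian motion from $[-b,b]$ is $b^2$. Hence, exactly,

$$
\int_0^\infty\mathbb E\;\omega_n\Big(\bigwedge_{s\le t}j_s(P_n)\Big)\,dt=\frac{v_n^2}{16}.
$$

This confirms the conclusion of [DG] that this family has intrinsic dimension one. It also corrects the expansion $v_n^2/32+v_n^4/(3\cdot2^{11})+O(v_n^5)$ printed there. The coefficient $1/32$ corresponds to running Brownian motion at twice the standard speed. In either normalisation there is no quartic term, so the "mean curvature" defined from that term is zero.

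## References

* **[CFK]** F. Cipriani, U. Franz, A. Kula, *Symmetries of Lévy processes on compact quantum groups, their Markov semigroups and potential theory*, J. Funct. Anal. 266 (2014); arXiv:1210.6768.
* **[DG]** B. Das, D. Goswami, *Quantum Brownian motion on noncommutative manifolds: construction, deformation and exit times*, arXiv:1101.1200.
* **[HCOV]** J. Haegeman, J. I. Cirac, T. J. Osborne, F. Verstraete, *Calculus of continuous matrix product states*, Phys. Rev. B 88 (2013); arXiv:1211.3935.
* **[LS1]** J. M. Lindsay, A. G. Skalski, *Quantum stochastic convolution cocycles I*, Ann. Inst. H. Poincaré Probab. Statist. 41 (2005). See also Chapter 3 of Skalski's thesis, arXiv:math/0608756.
* **[LS2]** J. M. Lindsay, A. G. Skalski, *Quantum stochastic convolution cocycles II*, arXiv:math/0611497.
* **[M]** H. Maassen, *Quantum Markov processes on Fock space described by integral kernels*, in Lecture Notes in Math. 1136, Springer, 1985.
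* **[R]** M. A. Rieffel, *C\*-algebras associated with irrational rotations*, Pacific J. Math. 93 (1981).
* **[S]** M. Schürmann, *White Noise on Bialgebras*, Lecture Notes in Math. 1544, Springer, 1993.
* **[SSV]** M. Schürmann, M. Skeide, S. Volkwardt, *Transformations of Lévy processes*, arXiv:0712.3504.
* **[VC]** F. Verstraete, J. I. Cirac, *Continuous matrix product states for quantum fields*, Phys. Rev. Lett. 104 (2010).
* **[W]** S. Wang, *Deformations of compact quantum groups via Rieffel's quantization*, Comm. Math. Phys. 178 (1996).
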